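\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{rem}[tm]{Remark}
\newtheorem{nots}[tm]{Notations}

\def\C{\mathbb C}
\def\T{\mathbb T}
\def\K{\mathcal K}
\def\Mult{\mathcal M}
\def\id{{\rm id}}
\def\cst{$C^*$}
\def\vt{\mathbin{\bar\otimes}}
\def\Mhat{\widehat M}
\def\Mhh{\widehat{\widehat M}}
\let\phi\varphi
\let\kappa\varkappa
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title[Kuznetsova's duality without disintegration]{Kuznetsova's duality of locally compact groups without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuznetsova's theorem that Pontryagin duality extends to a duality of coinvolutive Hopf--von Neumann algebras defined without a Haar weight. The reduction to separable subspaces and the direct integral decomposition of the known proof are replaced by Dini's theorem for pure states. This yields one universal unitary, from which the dual structure, the dual morphisms and the description of commutative and co-commutative duals follow in a few lines each. We also show that the statement needs a correction: the functor cannot be defined on all non-unital morphisms.
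\end{abstract}

\maketitle

\section{Introduction}

Pontryagin's theorem recovers a locally compact abelian group $G$ from its group of characters $\widehat G$. For non-abelian groups one looks instead for a category $\mathcal H$ with a duality $\widehat{\ \ }$, and for a faithful functor $\mathcal A$ from the category $\mathcal{LCG}$ of locally compact groups to $\mathcal H$, such that $\widehat{\mathcal A(G)}\simeq\mathcal A(\widehat G)$ when $G$ is abelian. Kac algebras \cite{ES} provide a solution, but their duals are built from a Haar weight. Duals built from unitary corepresentations go back to E.~Kirchberg \cite{Ki}; see also J.~Kustermans \cite{Ku}.

Yu.~Kuznetsova \cite{K1} gave an explicit dual for every coinvolutive Hopf--von Neumann algebra $M$. Apart from a degenerate case, $\Mhat$ is the von Neumann envelope of the ideal $M_*^\times\subset M_*$ on which all non-unitary irreducible representations vanish. Her main theorem \cite[Theorem 6.11]{K1} says that this solves the problem above, with $\mathcal A(G)=C_0(G)^{**}$. She also showed that the commutative and co-commutative duals come from groups.

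The difficulty is that the definition of $M_*^\times$ controls only irreducible representations, whereas the construction needs the universal representation to be unitary. In \cite[Theorem 5.5]{K1} this is proved by putting $M$ in standard form, building separable invariant subspaces by induction, disintegrating, extending the fibres to irreducible representations of $M_*$, and reassembling their generators into a measurable field. The only other proof we know of, in the more general setting of \cite{K2}, also uses disintegration.

Our proof needs no measure theory at this point, and no operator spaces. The direct sum of the irreducible representations of $A=C^*(M_*^\times)$ has a unitary generator $W$ by definition. Written as a matrix over the multipliers of $A$, it has columns whose tails tend to zero on pure states. By Dini's argument the tails tend to zero strictly. So $W$ is a unitary multiplier, and therefore stays unitary in every representation of $A$. This is Theorem \ref{key}.

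Section \ref{sec-groups} treats the group algebras, without quoting any earlier duality theorem; in particular, the theorem of M.~Walter \cite{Wa} used in \cite{K1} is not assumed. In Section \ref{sec-dual} we derive the Hopf structure and the dual morphisms from the universal property of $W$, and obtain the main result, Theorem \ref{main}. Commutative and co-commutative duals are described in Section \ref{sec-cases}. Section \ref{sec-cstar} shows that the \cst-algebraic construction comes at no extra cost. We do not revisit the complements in \cite{K1} on Kac algebras and on co-commutative \cst-bialgebras.

Theorem \ref{main} differs from the statement in \cite{K1} at one point. There all non-unital morphisms are admitted in $\mathcal H$. With that convention no functor can act on objects by $M\mapsto\Mhat$ (Example \ref{counter}). We keep all the objects, and all the morphisms which are unital or zero. The omitted morphisms have zero duals (Remark \ref{nonunital}).

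Several ingredients are known. Dini's theorem on the set of \emph{all} states is used in \cite[\S8]{K1}, following S.~Vaes and A.~Van Daele \cite{VV}, once unitarity is established. The version for pure states is a case of Bauer's maximum principle. The control of monotone limits by the atomic representation, and their link with multipliers, belong to the semicontinuity theory of C.~Akemann and G.~Pedersen \cite{AP}, \cite[\S\S3.12, 4.3]{Pe}. What is new here is the use of this argument to prove unitarity itself. Describing morphisms by bicharacters is standard for quantum groups \cite{Ng,Ku,MRW}. Lemma \ref{thick} and Section \ref{sec-cases} follow the ideas of \cite{K1}, but no result of that paper is assumed.

\section{Definitions and notations}

\begin{nots}
Von Neumann algebras may be zero, and their weak topology is the one given by the predual. We write $\vt$ for the von Neumann tensor product, $\otimes$ for the minimal \cst-tensor product and $\theta$ for the flip, and we use the leg notation $U_{12},U_{13},\dots$ The compact operators on $H$ are denoted by $\K(H)$, and the multiplier algebra of a \cst-algebra $A$ by $\Mult(A)\subset A^{**}$. All representations are *-representations on Hilbert spaces.
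\end{nots}

\begin{definition}
A \emph{coinvolutive Hopf--von Neumann algebra} is a von Neumann algebra $M$ with a coassociative injective normal unital *-homomorphism $\Delta:M\to M\vt M$ and a *-antiautomorphism $\kappa$ such that $\kappa^2=\id$ and $(\kappa\otimes\kappa)\Delta=\theta\Delta\kappa$. A \emph{morphism} is a normal *-homomorphism $\phi$ with $\Delta\phi=(\phi\otimes\phi)\Delta$ and $\kappa\phi=\phi\kappa$.
\end{definition}

From now on $M$ is such an algebra. Its predual is a Banach *-algebra under
$$
\mu\nu=(\mu\otimes\nu)\Delta,\qquad \mu^*(x)=\overline{\mu(\kappa(x^*))},
$$
and $\mu\mapsto\mu\circ\kappa$ is a *-antiautomorphism of $M_*$. These operations determine $\Delta$ and $\kappa$. A normal *-homomorphism $\phi$ is a morphism exactly when its preadjoint $\phi_*$ is a *-homomorphism.

\subsection{Envelopes of ideals}\label{envelopes}
Let $J$ be a closed *-ideal of $M_*$, with enveloping \cst-algebra $A=C^*(J)$. A non-degenerate representation $\pi$ of $J$ has a unique extension to $M_*$, given by $\pi(\mu)\pi(\nu)\xi=\pi(\mu\nu)\xi$ for $\nu\in J$ \cite[11.1.12]{Pa}. Its values lie in $\pi(J)''$. Extending the universal representation, we get a *-homomorphism
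$$
\Phi:M_*\to\Mult(A)\subset A^{**}
$$
with weakly dense range. The representations of $M_*$ which are non-degenerate on $J$ are thus the maps $\sigma\Phi$, where $\sigma$ is a normal unital representation of $A^{**}$.

\subsection{Group algebras}
For a locally compact group $G$, the algebras $C_0(G)^{**}$ and $W^*(G)=C^*(G)^{**}$ carry their usual Hopf structures. Their preduals are the convolution *-algebra $M(G)$ of measures and the Fourier--Stieltjes algebra $B(G)$ with pointwise operations. Let $t\mapsto u_t\in W^*(G)$ be the universal representation, and let $\lambda$ be the left regular representation.

We use two standard facts. First, $L_1(G)$ is a closed *-ideal of $M(G)$, and its non-degenerate representations are the integrated forms of the continuous unitary representations of $G$ \cite[13.3]{Di}. Second, the coefficients of $\lambda$ form a closed *-ideal $A(G)$ of $B(G)$; the ideal $A_c(G)=A(G)\cap C_c(G)$ is dense in $A(G)$ and in $C_0(G)$, and is stable under $f\mapsto\check f$, where $\check f(t)=f(t^{-1})$ \cite[Chapter 3]{Ey}.

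\section{Unitary generators}

\begin{definition}
Let $N$ be a von Neumann algebra. We say that $U\in M\vt N$ \emph{generates} the map $\mu\mapsto(\mu\otimes\id)U$ from $M_*$ to $N$; this map determines $U$. A \emph{corepresentation} of $M$ in $N$ is a unitary $U$ which generates a *-homomorphism. A representation of $M_*$ on $K$ is \emph{unitary} if it is generated by a corepresentation in $B(K)$.
\end{definition}

Evaluating on product functionals, we see that a unitary $U$ is a corepresentation if and only if
\begin{equation}\label{corep}
(\Delta\otimes\id)U=U_{13}U_{23},\qquad
\kappa\big((\id\otimes\omega)U\big)=(\id\otimes\omega)(U^*)\quad(\omega\in N_*).
\end{equation}
For example, $1\in M\vt\C$ is a corepresentation. Tensor products and conjugates are formed as usual (cf. \cite[\S\S1.4--1.6]{ES}).

\begin{lm}\label{operations}
If $U$ and $V$ are corepresentations of $M$ in $N$ and $P$, then $U_{12}V_{13}$ is a corepresentation in $N\vt P$. If $j:N\to N^{\rm op}$ is the canonical anti-isomorphism, then $(\kappa\otimes j)U$ is a corepresentation in $N^{\rm op}$.
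\end{lm}

\begin{proof}
On $U_{12}V_{13}$, the map $\Delta\otimes\id\otimes\id$ gives $U_{13}U_{23}V_{14}V_{24}=U_{13}V_{14}U_{23}V_{24}$. The slice of $U_{12}V_{13}$ by $\omega\otimes\omega'$ is the product of the slices of $U$ and $V$, so $\kappa$ takes it to the corresponding slice of $V_{13}^*U_{12}^*$. This proves \eqref{corep}.

The element $(\kappa\otimes j)U$ is unitary because $\kappa\otimes j$ is a *-anti-isomorphism. If $U$ generates $\pi$, then $(\kappa\otimes j)U$ generates the *-homomorphism $\mu\mapsto j\pi(\mu\circ\kappa)$.
\end{proof}

\begin{definition}
A closed *-ideal $J\subset M_*$ is \emph{thick} if its annihilator $J^\perp$ lies in a proper weakly closed ideal of $M$. Equivalently, $zM_*\subset J$ for some nonzero central projection $z\in M$, where $(z\mu)(x)=\mu(zx)$.
\end{definition}

\begin{lm}\label{thick}
A unitary representation is non-degenerate on every thick ideal.
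\end{lm}

\begin{proof}
Let $U$ generate $\pi$, and let $p$ be the projection onto the null space of $\pi(J)$. Then $(\mu\otimes\id)(U(z\otimes p))=\pi(z\mu)p=0$ for all $\mu\in M_*$. Since $U$ is unitary, $z\otimes p=0$, and so $p=0$.
\end{proof}

\section{The absolutely continuous ideal}

\begin{definition}[{\cite[\S5]{K1}}]
Let $M_*^\times$ be the set of all $\mu\in M_*$ which are annihilated by every non-unitary irreducible representation. This is a closed *-ideal. Put $M_*^0=M_*^\times$ if it is thick, and $M_*^0=\{0\}$ otherwise.
\end{definition}

We need the following form of Dini's theorem.

\begin{lm}\label{dini}
Let $(b_i)$ be a decreasing net of positive elements of a \cst-algebra. If $f(b_i)\to0$ for every pure state $f$, then $\|b_i\|\to0$.
\end{lm}

\begin{proof}
Put $c=\inf\|b_i\|$, and let $Q$ be the weak* compact convex set of positive functionals of norm at most one. The closed sets $\{f\in Q:f(b_i)\ge c\}$ are nonempty and decreasing, so their intersection $F$ is nonempty and compact. The affine function $f\mapsto\lim f(b_i)$ is at most $c$ on $Q$, and equals $c$ exactly on $F$. Hence $F$ is a face, and by the Krein--Milman theorem it contains an extreme point of $Q$. This point is zero or a pure state \cite[2.5.5]{Di}, so $c=0$.
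\end{proof}

\begin{tm}\label{key}
Let $M\subset B(H)$ and $A=C^*(M_*^\times)$. Then $\Phi:M_*\to A^{**}$ is generated by a unitary $W\in M\vt A^{**}$, and $W$ is a multiplier of $\K(H)\otimes A$.
\end{tm}

\begin{proof}
We may assume $A\ne\{0\}$. Realize $A$ and $\Mult(A)$ faithfully on the direct sum $K$ of the GNS spaces of all pure states of $A$. On each summand, $\Phi$ is an irreducible representation of $M_*$ which does not vanish on $M_*^\times$, so it is unitary. The direct sum of the generators is a unitary $W\in M\vt B(K)$ with
\begin{equation}\label{slice}
(\omega\otimes\id)W=\Phi(\omega|_M)\in\Mult(A)\qquad(\omega\in B(H)_*).
\end{equation}

Fix $a\in A$, unit vectors $x,y\in H$ and an orthonormal basis $(e_\alpha)$ of $H$. We have
$$
W(x\otimes\xi)=\sum_\alpha e_\alpha\otimes w_\alpha\xi\qquad(\xi\in K),
$$
where the operators $w_\alpha$ are slices of $W$ and so belong to $\Mult(A)$. For a finite set $F$ of indices put
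$$
b_F=a^*a-\sum_{\alpha\in F}a^*w_\alpha^*w_\alpha a\in A.
$$
As $W$ is isometric, $\langle b_F\xi,\xi\rangle=\sum_{\alpha\notin F}\|w_\alpha a\xi\|^2$, which decreases to $0$. Every pure state of $A$ is a vector state on $K$, so $\|b_F\|\to0$ by Lemma \ref{dini}. Let $k_{x,y}$ denote the operator $\langle\,\cdot\,,y\rangle x$. The difference
$$
W(k_{x,y}\otimes a)-\sum_{\alpha\in F}k_{e_\alpha,y}\otimes w_\alpha a
$$
vanishes on $y^\perp\otimes K$ and sends $y\otimes\xi$ to $\sum_{\alpha\notin F}e_\alpha\otimes w_\alpha a\xi$. Its norm is therefore $\|b_F\|^{1/2}$, and $W(k_{x,y}\otimes a)\in\K(H)\otimes A$. The same argument applies to $W^*$, which is also an isometry with slices in $\Mult(A)$. Thus $W$ is a unitary element of $\Mult(\K(H)\otimes A)$.

The slice maps of this multiplier algebra are the strict extensions of the maps $\omega\otimes\id:\K(H)\otimes A\to A$, and do not depend on how $A$ is represented. Passing to the universal representation of $A$, we may therefore view $W$ as a unitary in $B(H)\vt A^{**}$ which still satisfies \eqref{slice}. For $m\in M'$, the functionals $\omega(m\,\cdot\,)$ and $\omega(\,\cdot\,m)$ agree on $M$, so \eqref{slice} shows that $W$ commutes with $m\otimes1$. By the commutation theorem for tensor products \cite[11.2.16]{KR}, $W\in M\vt A^{**}$.
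\end{proof}

\begin{cor}\label{nondeg}
Every representation of $M_*$ which is non-degenerate on $M_*^\times$ is unitary.
\end{cor}

\begin{proof}
It has the form $\sigma\Phi$, and is generated by $(\id\otimes\sigma)W$.
\end{proof}

In examples, the envelope of $M_*^0$ can be found without knowing $M_*^0$ itself.

\begin{prop}\label{criterion}
Let $J$ be a thick ideal such that every irreducible representation of $M_*$ which does not vanish on $J$ is unitary. Then $J\subset M_*^0$ and $C^*(M_*^0)=C^*(J)$.
\end{prop}

\begin{proof}
By hypothesis $J\subset M_*^\times$, so $M_*^\times$ is thick and equals $M_*^0$. Since representations of $J$ extend to $M_*^0$, the algebra $C^*(J)$ is a closed ideal of $C^*(M_*^0)$. An irreducible representation of $C^*(M_*^0)$ gives a unitary representation of $M_*$, so by Lemma \ref{thick} it does not vanish on this ideal. Hence the ideal is the whole algebra.
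\end{proof}

\section{Representations of the group algebras}\label{sec-groups}

\begin{prop}\label{measures}
If $M=C_0(G)^{**}$, then $C^*(M_*^0)=C^*(G)$ and $\Phi(\mu)=\int u_t\,d\mu(t)$.
\end{prop}

\begin{proof}
The ideal $L_1(G)$ is a nonzero $C_0(G)$-submodule of $M(G)$. Its annihilator is therefore a proper weakly closed ideal of $M$, and $L_1(G)$ is thick.

An irreducible representation $\pi$ of $M(G)$ which does not vanish on $L_1(G)$ is non-degenerate there. By uniqueness of extensions, $\pi(\mu)=\int v_t\,d\mu(t)$ for a continuous unitary representation $v$ of $G$ on some $K$. The function $v$ is a unitary multiplier of $C_0(G,\K(K))=C_0(G)\otimes\K(K)$, and thus a unitary in $M\vt B(K)$. Its slices $(\id\otimes\omega)v$ are the functions $t\mapsto\omega(v_t)$ in $C_b(G)\subset M$, so it generates $\pi$. Now apply Proposition \ref{criterion}.
\end{proof}

The next lemma is due to P.~Eymard \cite{Ey}. We prove it by passing to powers, a device familiar from proofs of Tatsuuma's duality theorem \cite{Ta}.

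\begin{lm}\label{eymard}
A character $\chi$ of $B(G)$ which does not vanish on $A(G)$ is the evaluation at a point of $G$.
\end{lm}

\begin{proof}
Regard $\chi$ as a contraction in $W^*(G)$, and put $T=\lambda(\chi)$. Write $f\in A_c(G)$ as $f(s)=\langle\xi,\lambda_s\eta\rangle$, and define a continuous function $f^\chi$ by
$$
f^\chi(s)=\chi\big(t\mapsto f(t^{-1}s)\big)=\langle T\xi,\lambda_s\eta\rangle.
$$
For $h\in C_c(G)$ we have $\int f^\chi\bar h=\langle T\xi,\lambda(h)\eta\rangle=\langle Tf,h\rangle$. Indeed, the last equality holds with any $\lambda_t$ in place of $T$, and both sides are linear and weakly continuous in $T$. Hence $\|f^\chi\|_2\le\|f\|_2$.

Since $\chi$ is multiplicative, $(f^n)^\chi=(f^\chi)^n$. Applying the inequality to $f^n$ gives $\|f^\chi\|_{2n}\le\|f\|_{2n}$, and in the limit
$$
|\chi(\check f)|=|f^\chi(e)|\le\|f^\chi\|_\infty\le\|f\|_\infty.
$$
So $\chi|_{A_c(G)}$ extends to a nonzero character of $C_0(G)$, which is an evaluation. Two characters of $B(G)$ which agree and are nonzero on an ideal are equal.
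\end{proof}

\begin{prop}\label{fourier}
If $M=W^*(G)$, then $C^*(M_*^0)=C_0(G)$ and $\Phi$ is the inclusion $B(G)\subset C_b(G)$. The corepresentations of $M$ in $\C$ are the elements $u_t$, $t\in G$.
\end{prop}

\begin{proof}
The ideal $A(G)$ is thick, since its annihilator is $\ker\lambda$. Evaluation at $t$ is generated by the unitary $u_t$. By Lemma \ref{eymard}, Proposition \ref{criterion} applies to $A(G)$, and the enveloping \cst-norm of $A(G)$ is the supremum norm. The last assertion follows from Lemmas \ref{thick} and \ref{eymard}.
\end{proof}

\section{The dual Hopf--von Neumann algebra}\label{sec-dual}

\begin{definition}[{\cite[\S6]{K1}}]
The \emph{dual} of $M$ is $\Mhat=C^*(M_*^0)^{**}$.
\end{definition}

If $\Mhat=\{0\}$, there is no structure to define. In the next three propositions we assume $\Mhat\ne\{0\}$. Then $M_*^0=M_*^\times$ is thick, and Theorem \ref{key} gives a corepresentation $W=W_M\in M\vt\Mhat$ which generates $\Phi=\Phi_M$.

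\begin{prop}\label{universal}
For every corepresentation $U$ of $M$ in a von Neumann algebra $N$, there is a unique normal unital *-homomorphism $\sigma:\Mhat\to N$ with $U=(\id\otimes\sigma)W$.
\end{prop}

\begin{proof}
Let $N\subset B(K)$. By Lemma \ref{thick} and \S\ref{envelopes}, $U$ generates a representation of the form $\sigma\Phi$. Weak density of $\Phi(M_*)$ gives both $\sigma(\Mhat)\subset N$ and uniqueness.
\end{proof}

\begin{prop}\label{structure}
There is a unique coinvolutive Hopf structure on $\Mhat$ such that
\begin{equation}\label{dual-structure}
(\id\otimes\widehat\Delta)W=W_{12}W_{13},\qquad \widehat\kappa\Phi(\mu)=\Phi(\mu\circ\kappa).
\end{equation}
For this structure $\theta W$ is a corepresentation of $\Mhat$.
\end{prop}

\begin{proof}
Apply Proposition \ref{universal} to $W_{12}W_{13}$, $(\kappa\otimes j)W$ and $1$. We get a normal unital *-homomorphism $\widehat\Delta$ and a normal *-antihomomorphism $\widehat\kappa$ satisfying \eqref{dual-structure}, and a normal character $\varepsilon$ with $(\id\otimes\varepsilon)W=1$. By \eqref{dual-structure}, $\widehat\kappa^2=\id$ and $(\kappa\otimes\widehat\kappa)W=W$.

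The other axioms may be checked on the second leg of $W$. Both $(\widehat\Delta\otimes\id)\widehat\Delta$ and $(\id\otimes\widehat\Delta)\widehat\Delta$ give $W_{12}W_{13}W_{14}$. The map $(\id\otimes\varepsilon)\widehat\Delta$ gives $W$, so $\widehat\Delta$ is injective. The *-homomorphism $(\widehat\kappa\otimes\widehat\kappa)\widehat\Delta\widehat\kappa$ gives
$$
(\kappa\otimes\widehat\kappa\otimes\widehat\kappa)(\id\otimes\widehat\Delta)(\kappa\otimes\widehat\kappa)W
=(\kappa\otimes\widehat\kappa\otimes\widehat\kappa)(W_{12}W_{13})=W_{13}W_{12},
$$
and so does $\theta\widehat\Delta$. Finally, $\widehat\kappa\Phi(\mu)=(\mu\otimes\id)(W^*)$ by \eqref{dual-structure} and \eqref{corep}. Together with the formula for $\widehat\Delta$, this is \eqref{corep} for $\theta W$.
\end{proof}

The formulas \eqref{dual-structure} are those which define the structure in \cite{K1}. The corepresentation $\theta W$ generates the *-homomorphism
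$$
\widehat\Phi:\Mhat_*\to M,\qquad\widehat\Phi(\omega)=\omega\circ\Phi.
$$
It is injective because $\Phi(M_*)$ is weakly dense. Consequently, \emph{the product and involution of $\Mhat_*$ are the only ones for which $\widehat\Phi$ is a *-homomorphism.}

From now on $N$ is also a coinvolutive Hopf--von Neumann algebra. We call $U\in M\vt N$ a \emph{bicharacter} if both $U$ and $\theta U$ are corepresentations.

\begin{prop}\label{bichar}
If $U$ is a bicharacter, the map $\sigma:\Mhat\to N$ of Proposition \ref{universal} is a morphism.
\end{prop}

\begin{proof}
The map $\widehat\Phi\sigma_*$ is generated by $\theta U$, so it is a *-homomorphism. As $\widehat\Phi$ is an injective *-homomorphism, $\sigma_*$ is a *-homomorphism too.
\end{proof}

\begin{cor}\label{morphisms}
Let $\phi:M\to N$ be a unital morphism, with $\Mhat$ and $\widehat N$ nonzero. There is a unique unital morphism $\widehat\phi:\widehat N\to\Mhat$ such that $\widehat\phi\,\Phi_N=\Phi_M\phi_*$ on $N_*$.
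\end{cor}

\begin{proof}
The unitary $(\phi\otimes\id)W_M$ generates $\Phi_M\phi_*$, and its flip generates $\phi\widehat\Phi_M$. It is therefore a bicharacter in $N\vt\Mhat$.
\end{proof}

\begin{prop}\label{groups}
As coinvolutive Hopf--von Neumann algebras, $C_0(G)^{**}$ and $W^*(G)$ are the duals of each other. If $G$ is abelian, the dual of $C_0(G)^{**}$ is $C_0(\widehat G)^{**}$.
\end{prop}

\begin{proof}
Propositions \ref{measures} and \ref{fourier} identify the von Neumann algebras. It remains to see that $\widehat\Phi$ is a *-homomorphism for the usual operations on the predual. For $M=C_0(G)^{**}$ it is the inclusion $B(G)\subset C_b(G)\subset M$. For $M=W^*(G)$ it is the map $\mu\mapsto\int u_t\,d\mu(t)$ on $M(G)$. If $G$ is abelian and $M=C_0(G)^{**}$, the Gelfand transform identifies $C^*(G)$ with $C_0(\widehat G)$, and $\widehat\Phi$ sends $\nu\in M(\widehat G)$ to the function $t\mapsto\int\gamma(t)\,d\nu(\gamma)$. All three maps are *-homomorphisms.
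\end{proof}

We can now prove the duality theorem.

\begin{tm}\label{main}
Let $\mathcal H$ be the category of all coinvolutive Hopf--von Neumann algebras $M$ such that $M\simeq\Mhh$, with the morphisms which are unital or zero. Then $\widehat{\ \ }$ is a contravariant functor from $\mathcal H$ to itself, and is a duality in the sense that $\Mhh\simeq M$ for all $M\in\mathcal H$. The formula $\mathcal A(G)=C_0(G)^{**}$ defines a faithful contravariant functor $\mathcal A:\mathcal{LCG}\to\mathcal H$. We have $\widehat{\mathcal A(G)}\simeq W^*(G)$ for every $G$, and $\widehat{\mathcal A(G)}\simeq\mathcal A(\widehat G)$ for abelian $G$.
\end{tm}

\begin{proof}
Isomorphic algebras have isomorphic duals, so $M\in\mathcal H$ implies $\Mhat\in\mathcal H$. A nonzero object of $\mathcal H$ has a nonzero dual, since the dual of $\{0\}$ is $\{0\}$. Hence Corollary \ref{morphisms} defines $\widehat\phi$ for every nonzero morphism in $\mathcal H$, and we put $\widehat 0=0$. Identities go to identities. For nonzero $\phi:M\to N$ and $\psi:N\to L$,
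$$
\widehat\phi\,\widehat\psi\,\Phi_L=\widehat\phi\,\Phi_N\psi_*=\Phi_M(\psi\phi)_*,
$$
so $\widehat{\psi\phi}=\widehat\phi\,\widehat\psi$. If $\phi$ or $\psi$ is zero, both sides vanish.

Proposition \ref{groups} shows that $\mathcal A(G)\in\mathcal H$ and identifies its dual. A continuous homomorphism $h:G\to G'$ gives a non-degenerate *-homomorphism $f\mapsto f\circ h$ from $C_0(G')$ to $C_b(G)$. Let $\mathcal A(h):\mathcal A(G')\to\mathcal A(G)$ be its normal unital extension. The preadjoint of $\mathcal A(h)$ is the push-forward of measures. This is a *-homomorphism, depends functorially on $h$, and sends $\delta_t$ to $\delta_{h(t)}$. So $\mathcal A$ is a faithful functor.
\end{proof}

The restriction on morphisms cannot be dropped, however one defines their duals.

\begin{ex}\label{counter}
Let $\T_d$ be the circle group with the discrete topology. Put $M=\mathcal A(\T_d)=\ell_\infty(\T)$ and $N=\mathcal A(\T)$, and let $\psi:N\to M$ be induced by the identity map $\T_d\to\T$. Let $p_t\in N$ be the support projection of $\delta_t$, and define a normal non-unital *-homomorphism $\phi:M\to N$ by $\phi(f)=\sum_tf(t)p_t$. Its preadjoint takes a measure to its discrete part. This is a *-homomorphism, because the discrete measures form a *-subalgebra and the continuous ones a *-ideal. So $\phi$ is a morphism, and $\psi\phi=\id_M$.

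A contravariant functor defined on $\phi$ and $\psi$ would make $\Mhat=W^*(\T_d)$ a retract of $\widehat N=W^*(\T)$. The non-separable space $B(\T_d)$ would then embed isometrically in $B(\T)\simeq\ell_1(\mathbb Z)$, which is impossible.
\end{ex}

\begin{rem}\label{nonunital}
In \cite[Proposition 6.9]{K1} the dual of an arbitrary morphism is defined by requiring $\widehat\phi\,\Phi_N=\Phi_M\phi_*$ on $N_*^0$. This gives $\widehat\phi=0$ whenever $\phi(1)\ne1$. Indeed, assume both duals are nonzero, and let $q$ be the projection onto the essential space of $\Phi_M\phi_*(N_*^0)$. By Corollary \ref{nondeg}, the restriction of $\Phi_M\phi_*$ to this space is unitary. Its generator $V=((\phi\otimes\id)W_M)(1\otimes q)$ satisfies $V^*V=\phi(1)\otimes q$, so $q=0$. In particular, for such $\phi$ the defining equality need not extend to $N_*$.
\end{rem}

\section{Particular cases}\label{sec-cases}

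\begin{tm}\label{comm}
Suppose that $\widehat N$ is nonzero and commutative. Then the set $G\subset N$ of corepresentations of $N$ in $\C$ is a locally compact group in the weak topology, $C^*(N_*^0)=C_0(G)$, and $\widehat N\simeq C_0(G)^{**}$ as coinvolutive Hopf--von Neumann algebras.
\end{tm}

\begin{proof}
By \eqref{corep}, $G$ consists of the unitaries $g$ with $\Delta g=g\otimes g$ and $\kappa g=g^*$. It is a subgroup of the unitary group of $N$, which is a topological group in the weak topology.

Proposition \ref{universal} identifies $G$ with the spectrum of $C^*(N_*^0)$, in such a way that $\Phi(\mu)$ is the function $g\mapsto\mu(g)$. All these functions are multipliers, hence continuous in the Gelfand topology, and those with $\mu\in N_*^0$ already define that topology. So the Gelfand topology is the weak topology, and $G$ is locally compact. Finally, $\widehat\Phi(\nu)=\int g\,d\nu(g)$ is a *-homomorphism on the convolution algebra $M(G)$, so the Hopf structures agree.
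\end{proof}

If $\Mhh\ne\{0\}$, Proposition \ref{bichar} applied to $\theta W_M$ gives a unital morphism
$$
D_M:\Mhh\to M,\qquad(\id\otimes D_M)W_{\Mhat}=\theta W_M.
$$
Equivalently, $D_M\Phi_{\Mhat}=\widehat\Phi_M$.

\begin{tm}\label{cocomm}
Suppose that $M=\widehat N$, that $M_*$ is commutative and that $\Mhat\ne\{0\}$. Then $M\simeq W^*(G)$ for a locally compact group $G$.
\end{tm}

\begin{proof}
The algebra $\Mhat$ is commutative, so $\Mhat=C_0(G)^{**}$ with $G\subset M$ as in Theorem \ref{comm}. Then $\Mhh=W^*(G)\ne\{0\}$ and $D_M(u_g)=\widehat\Phi_M(\delta_g)=g$. Let $E:M\to\Mhh$ be the dual of $D_N:\Mhat\to N$. We have
$$
(\id\otimes D_ME)W_N=(D_N\otimes D_M)W_{\Mhat}=(D_N\otimes\id)\theta W_M=W_N,
$$
so $D_ME=\id$. For $g\in G$, the element $E(g)$ is a corepresentation of $W^*(G)$ in $\C$, and so equals some $u_h$ by Proposition \ref{fourier}. Applying $D_M$ gives $h=g$. Thus $ED_M$ fixes every $u_g$, and is the identity.
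\end{proof}

\begin{rem}
For a nonzero morphism $\phi:M\to N$ in $\mathcal H$ we have
$$
D_N\widehat{\widehat\phi}\,\Phi_{\Mhat}=\widehat\Phi_N\widehat\phi_*=\phi\widehat\Phi_M=\phi D_M\Phi_{\Mhat},
$$
so $D$ is natural. For $C_0(G)^{**}$ and $W^*(G)$ the formulas of Sections \ref{sec-groups} and \ref{sec-dual} show that $\Phi_{\Mhat}=\widehat\Phi_M$, that is, $D_M=\id$. On these algebras the second dual is therefore naturally isomorphic to the identity functor.
\end{rem}

\section{\cst-algebraic version}\label{sec-cstar}

A \emph{coinvolutive \cst-bialgebra} is a \cst-algebra $B$ with a non-degenerate *-homomorphism $\Delta:B\to\Mult(B\otimes B)$ and a *-antiautomorphism $\kappa$ whose normal extensions make $M=B^{**}$ a coinvolutive Hopf--von Neumann algebra. Its dual is $\widehat B=C^*(M_*^0)$.

\begin{prop}
With the restrictions of $\widehat\Delta$ and $\widehat\kappa$, the algebra $A=C^*(M_*^0)$ is a coinvolutive \cst-bialgebra.
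\end{prop}

\begin{proof}
Assume $A\ne\{0\}$. By Theorem \ref{key}, $W_{12}W_{13}$ is a unitary multiplier of $\K(H)\otimes A\otimes A$, so its slices $\widehat\Delta\Phi(\mu)$ lie in $\Mult(A\otimes A)$. As at the end of the proof of that theorem, it still generates $\widehat\Delta\Phi$ in the universal representation of $A\otimes A$. By Lemma \ref{thick}, $\widehat\Delta(A)$ acts non-degenerately there, so $\widehat\Delta:A\to\Mult(A\otimes A)$ is non-degenerate.

For a representation $\pi$, put $\pi'(\mu)=\pi(\mu\circ\kappa)^{\mathsf T}$, the transpose being taken in some orthonormal basis. This operation is involutive, preserves irreducibility, and preserves unitarity by Lemma \ref{operations}. Hence $M_*^\times$ is stable under $\mu\mapsto\mu\circ\kappa$, and $\widehat\kappa(A)=A$.
\end{proof}

The formula in Corollary \ref{morphisms} shows that $\widehat\phi$ maps $C^*(N_*^0)$ into $\Mult(C^*(M_*^0))$, so dual morphisms restrict as well. Propositions \ref{measures}, \ref{fourier} and \ref{groups} give $\widehat{C_0(G)}=C^*(G)$ and $\widehat{C^*(G)}=C_0(G)$. By Theorem \ref{comm}, every nonzero commutative $\widehat B$ has the form $C_0(G)$.

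\end{document}
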